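\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tb}{\bar\theta}

\title{\bf Monopoly regulation with unknown convex costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator knows the demand for a product. About the monopolist's cost she knows
only that it is convex, with marginal cost in a given interval. For every demand
curve and every welfare weight on profit, we find the largest fraction of the
efficient surplus that she can guarantee, and her smallest worst-case regret. Among
all stochastic mechanisms, it is optimal to pay the firm a random share of the value
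of each unit, subject to a declining price cap that solves a first-order differential
equation. A second equation gives the best deterministic mechanism, whose ratio is
always strictly lower. Bergemann, Heumann, and Morris (2025) solved the ratio problem
for deterministic tariffs under constant demand elasticity and left variable elasticity
open. We use our solution to (a) remove the bounds on marginal cost, (b) show that a
buyer with constant elasticity $\eta$ can guarantee a fraction of order $1/\ln\eta$,
against $O(\ln\eta/\eta)$ without lotteries, and (c) show that with unrestricted costs
the guarantee does not depend on the number of firms.
\end{abstract}

\section{Introduction}

A regulator must decide how to pay a monopolist whose cost function she does not
observe. She values consumer surplus and, with a smaller weight, the firm's profit.
In Baron and Myerson (1982), the cost function is indexed by one parameter, over which
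the regulator has a prior. When the whole cost curve is unknown, the firm's type is
infinite dimensional and a prior is hard to justify.

This paper evaluates a mechanism by the fraction of the efficient surplus that it
delivers to the regulator, whatever the firm's convex cost function. The largest such
fraction is the {\sl competitive ratio}. Bergemann, Heumann, and Morris (2025),
henceforth BHM, show that when demand has constant elasticity, the best deterministic
tariff pays the firm a constant share of the value it creates. For variable elasticity
they obtain a lower bound, and they point out that it no longer solves the max-min
problem. We solve that problem for an arbitrary demand curve, both over deterministic
mechanisms and over all mechanisms. The same analysis yields the minimax regret.

Our first main result is that a {\sl capped-share mechanism} is optimal among all
incentive compatible and individually rational mechanisms. The regulator draws a share
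from an explicit distribution and offers that share of the value of each unit, but
never more than a cap that declines with output. Demand enters the distribution only
through the target ratio. The cap solves a differential equation, and the optimal
guarantee is read off from its solution. To prove optimality, we construct an ordered
family of cost curves and a prior over it against which the mechanism is Bayes optimal.

Our second main result concerns deterministic mechanisms. The best of them pays a
marginal price that solves the same differential equation with one function replaced.
Comparing the two equations shows that, when marginal cost lies in a bounded interval,
lotteries strictly raise the competitive ratio for every demand curve.

These results have three implications. First, they extend to unrestricted convex costs,
the class considered by BHM. A ratio can then be guaranteed exactly when the
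differential equation has an admissible solution that falls from infinity to zero.

Second, constant elasticity gives a closed form. If the value of $q$ units is
$q^\sigma/\sigma$ and profit has no weight, the competitive ratio over all mechanisms is
\[
\frac{1}{\sigma^{-\sigma/(1-\sigma)}-\sigma-\ln(1-\sigma)}.
\]
At elasticity $\eta=1/(1-\sigma)=10$ this is $0.251$, whereas the best deterministic
tariff guarantees $0.137$. The gain from lotteries grows without bound with $\eta$.

Third, with unrestricted costs, a regulator who buys from several firms in dominant
strategies can guarantee the same ratio as with one firm, and no more.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:capped} introduces
capped-share mechanisms, and Section~\ref{sec:optimal} establishes their optimality.
Section~\ref{sec:implications} develops the implications, and Section~\ref{sec:lit}
relates the results and methods to earlier work. Proofs are in
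Appendices~\ref{app:capped}--\ref{app:implications}.

\section{Model}\label{sec:model}

\subsection{Market}

The inverse demand function $P:(0,\infty)\to[0,\infty)$ is continuous, nonincreasing,
and not identically zero. It is strictly decreasing where it is positive, and it tends
to zero at infinity. The value of $q$ units, $V(q)=\int_0^qP$, is finite. We write
$P(0)\in(0,\infty]$ for the limit at zero. Demand and surplus at price $p$ are
\[
D(p)=\sup\{q:P(q)>p\},\qquad S(p)=\int_0^\infty (P(q)-p)^+\,dq ,
\]
with $\sup\emptyset=0$. For $p>0$, the function $D$ is finite and continuous, and $S'=-D$.

A {\bf type} of the firm is a nondecreasing marginal cost function
$m:(0,\infty)\to[a,b]$. Producing $q$ units costs $\int_0^q m$. Until
Section~\ref{sec:implications} we assume
\[
0\le a<b<P(0),\qquad \bar q:=D(a)<\infty .
\]
The efficient surplus of type $m$ is $W(m)=\int_0^\infty(P-m)^+dq$, which lies in
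$[S(b),S(a)]\subset(0,\infty)$.

\subsection{Regulatory mechanisms}

A mechanism $M$ assigns to each reported type $m$ a lottery over outputs, with finite
mean, and an expected payment $t(m)$. Let $x(q|m)$ be the probability that output
exceeds $q$. The mechanism is {\bf deterministic} if every lottery is degenerate. The
firm's rent is $u(m)=t(m)-\int_0^\infty m(q)x(q|m)\,dq$. The mechanism is
{\bf incentive compatible (IC)} if
\[
u(m)\ge t(m')-\int_0^\infty m(q)\,x(q|m')\,dq\qquad\text{for all } m,m',
\]
and {\bf individually rational (IR)} if $u(m)\ge0$ for all $m$.

\subsection{Regulator's surplus and guarantees}

The regulator puts weight $\alpha\in[0,1)$ on rent. Her surplus is
\begin{equation}\label{eq:RS}
\RS(m,M)=\int_0^\infty\big(P(q)-m(q)\big)x(q|m)\,dq-(1-\alpha)u(m).
\end{equation}
The case $\alpha=0$ is that of a buyer who procures from a supplier. With complete
information the regulator would obtain $W(m)$.

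\begin{defn}
For $\rho\in[0,1]$, the {\bf shortfall} of $M$ at type $m$ is $\rho W(m)-\RS(m,M)$.
Let $L(\rho,M)$ be its supremum over types. An IC and IR mechanism {\bf guarantees}
$\rho$ if $L(\rho,M)\le0$.
\end{defn}

Let $L_r(\rho)$ be the infimum of $L(\rho,M)$ over all IC and IR mechanisms, and
$L_d(\rho)$ the infimum over the deterministic ones. The index $j\in\{r,d\}$ always
refers to these two classes. The {\bf competitive ratio} $\rho_j^*$ is the supremum of
the ratios guaranteed in class $j$. The {\bf minimax regret} is $L_j(1)$.

\subsection{Remarks on the model}

We require IC and IR only in expectation over the mechanism's lottery, which makes our
impossibility results stronger. The optimal mechanisms satisfy both after the lottery
is drawn. The firm's type is fixed before the draw.

Convexity may be taken relative to a known benchmark. Suppose cost is a convex function
of $C_0(q)$, where $C_0$ is a known increasing bijection of $[0,\infty)$. Measuring
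output in units of $C_0$ gives our model, provided that $V\circ C_0^{-1}$ satisfies our
assumptions. The choice $C_0(q)=q^\beta$ with $\beta<1$ thus allows for economies of
scale. Avoidable fixed costs are not covered.

\section{Capped-share mechanisms}\label{sec:capped}

Fix $\rho\in(\alpha,1]$. For $z\in[0,1)$, define
\begin{equation}\label{eq:H}
\ell_r(z)=\int_0^z\frac{dt}{(1-t)^{1+\alpha}},\qquad
\ell_d(z)=\frac{z}{1-z},\qquad
H_j(z)=1-(\rho-\alpha)\ell_j(z).
\end{equation}
Each $H_j$ decreases strictly from $1$ to $-\infty$. Call its zero $\bar z_j$. Since
$\ell_d(z)=\int_0^z(1-t)^{-2}dt$, we have $H_d<H_r$ on $(0,1)$, and so
$\bar z_d<\bar z_r$. For $q<D(a)$ and $a\le p<P(q)$, let
\[
A_j(p,q)=\big(P(q)-p\big)\,H_j\!\left(\frac{p-a}{P(q)-a}\right),\qquad
\bar p_j(q)=a+\bar z_j\big(P(q)-a\big).
\]
Thus $A_j(p,q)>0$ exactly when $p<\bar p_j(q)$. In the deterministic case,
$A_d(p,q)=P(q)-p-(\rho-\alpha)(p-a)$.

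\begin{defn}
A {\bf $j$-cap} is a continuous nonincreasing function $\kappa$ on an interval
$(0,q_1)$, with $q_1\le D(a)$, such that $a\le\kappa\le\bar p_j$ and $\kappa(q_1-)=a$.
We extend it to the endpoints by taking limits. The {\bf capped-share mechanism}
$M_j(\kappa)$ lets the firm choose any output up to $q_1$ and pays it the marginal price
\[
\tau(q)=\begin{cases}
\min\{a+Z(P(q)-a),\ \kappa(q)\} & \text{if } j=r,\\
\kappa(q) & \text{if } j=d.
\end{cases}
\]
The share $Z$ is drawn once, before the firm chooses, with $\Pr(Z\ge z)=H_r(z)$ on
$[0,\bar z_r]$. Ties are broken toward larger output.
\end{defn}

The distribution of $Z$ is chosen so that the regulator's expected gain from a unit falls
at rate exactly $\rho$ as the cost of that unit rises. Her benchmark $\rho W$ falls at the
same rate. As a result, the shape of the cost curve below the cap does not affect the
shortfall. What matters is where the cost curve crosses the cap. Define
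\begin{equation}\label{eq:Phi}
\Phi_j(s)=\int_0^s\Big[\rho\big(P(q)-\kappa(q)\big)-A_j(\kappa(q),q)\Big]dq
+\rho\int_s^\infty\big(P(q)-\kappa(s)\big)^+dq .
\end{equation}

\begin{lemma}\label{lem:account}
The mechanism $M_j(\kappa)$ is IC and IR. Its shortfall at type $m$ is at most
$\Phi_j(s)$, where $s=\sup\{q<q_1:m(q)\le\kappa(q)\}$. For $j=r$, equality holds if
$m=\kappa(s)$ on $(s,\infty)$. For $j=d$, it holds if in addition $m=a$ on $(0,s)$.
\end{lemma}

The last integral in \eqref{eq:Phi} equals $S(\kappa(s))-V(s)+s\kappa(s)$. Hence,
wherever $\kappa$ is differentiable and positive,
\begin{equation}\label{eq:dPhi}
\Phi_j'(s)=-A_j(\kappa(s),s)-\rho\big(D(\kappa(s))-s\big)\kappa'(s).
\end{equation}
Making all crossing points equally bad leads to the {\bf cap equation}
\begin{equation}\label{eq:cap}
\rho\,\big(D(k(q))-q\big)\,k'(q)=-A_j(k(q),q).
\end{equation}
Lowering the cap forgoes surplus on the $D(k)-q$ units that are efficient but are not
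produced. The equation says that the gain $A_j$ on the marginal unit just pays for this loss.

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:cap} has a solution $k_j$ on $(0,\bar q)$ with $a<k_j<\bar p_j$.
It is strictly decreasing, and $k_j(\bar q-)=a$.
\end{lemma}

The function $k_j$ does not depend on $b$. A price above $b$ is never needed, so we truncate:
\[
\kappa_j=\min\{k_j,b\},\qquad \tb=\kappa_j(0),\qquad q_0=\inf\{q:k_j(q)<b\}.
\]
We suppress the dependence of $\tb$ and $q_0$ on $j$ and $\rho$. If $q_0>0$, then
$\tb=b$. Every type crosses $\kappa_j$ at some $s\in[q_0,\bar q]$, and $\Phi_j$ is
constant on that interval by \eqref{eq:dPhi}. Its value there is
\begin{equation}\label{eq:Lambda}
\Lambda_j(\rho):=\Phi_j(q_0)=\rho S(\tb)-\int_0^{q_0}A_j(b,q)\,dq .
\end{equation}
Lemma~\ref{lem:account} therefore gives $L(\rho,M_j(\kappa_j))\le\Lambda_j(\rho)$.

\section{Optimal mechanisms}\label{sec:optimal}

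The reasoning so far treats units one at a time. A general mechanism can link them, for
example through a menu of lotteries. Our first main result says that this does not help.

\begin{theorem}\label{thm:random}
For every $\rho\in(\alpha,1]$, we have $L_r(\rho)=\Lambda_r(\rho)$, and $M_r(\kappa_r)$
attains this value. Moreover, there is a prior over types against which $M_r(\kappa_r)$
maximizes the regulator's expected surplus among IC and IR mechanisms, and under which
its shortfall equals $\Lambda_r(\rho)$ with probability one.
\end{theorem}

The proof, in Appendix~\ref{app:optimal}, constructs one cost curve for each height
$\theta$ of the cap. The curve has up to three pieces. It starts flat at $a$, rises until
it meets the cap at height $\theta$, and then stays flat. The rising piece and the prior
are chosen together so that virtual surplus is positive on the first piece, zero on the
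second, and nonpositive on the third. The mechanism $M_r(\kappa_r)$ buys the first piece
for sure, randomizes on the second, and never buys the third. So it maximizes virtual surplus.

\begin{theorem}\label{thm:det}
For every $\rho\in(\alpha,1]$, we have $L_d(\rho)=\Lambda_d(\rho)$, and $M_d(\kappa_d)$
attains this value.
\end{theorem}

Against a deterministic mechanism, the worst types have marginal cost $a$ on the units
they produce and a constant higher marginal cost afterwards. To improve on
$M_d(\kappa_d)$ at these types, a mechanism must buy more from them. This raises the rent
of the cheapest type, which already produces efficiently, so the regulator loses there.
Mishra and Patil (2024, proof of Theorem 3) use this kind of rent comparison for linear
costs, and our proof adapts it.

The two theorems determine the competitive ratios.

\begin{corollary}\label{cor:ratio}
The minimax regret in class $j$ is $\Lambda_j(1)$. The competitive ratio $\rho_j^*$ is the
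unique zero of $\Lambda_j$ in $(\alpha,1)$, and $M_j(\kappa_j)$ at that value of $\rho$
guarantees it. At this zero, $q_0>0$.
\end{corollary}

\subsection{Discussion}

We first compare the two classes.

\begin{proposition}\label{prop:strict}
For every demand curve, every $\alpha$, and every cost interval, $\rho_d^*<\rho_r^*$.
\end{proposition}

A deterministic tariff pays the full cap on units that may cost as little as $a$.
Adding the random share to the same cap lowers the shortfall at every crossing point that
a type can reach.

Next, the solution in Lemma~\ref{lem:exist} is unique. Suppose two solutions differ at
some $q$, and let $b$ be the larger of their values there. The larger solution then has
$q_0=q$, and the other has $q_0<q$. Since $A_j(b,\cdot)>0$ on $(0,q)$, they give different
values in \eqref{eq:Lambda}. This contradicts Theorems~\ref{thm:random} and~\ref{thm:det},
whose proofs apply to any solution.

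Finally, consider linear demand, $P(q)=(1-q)^+$, with $a=0$. The cap equation is solved by
$k_j(q)=\zeta(1-q)$, where $\rho\zeta=H_j(\zeta)$. Take $\alpha=0$, $\rho=1$, and $b\ge1/2$.
Then $q_0=0$, and the minimax regret is $(1-\zeta)^2/2$. With lotteries,
$\zeta=1+\ln(1-\zeta)$ and the regret is about $0.161$. Without them, $\zeta=(1-\zeta)^2$
and the regret is about $0.191$.

\section{Implications for regulation}\label{sec:implications}

We now drop the bounds on marginal cost. In this section a type is any nondecreasing
$m:(0,\infty)\to[0,\infty)$ that is not identically zero, as in BHM. We set $a=0$ in the
definitions of Section~\ref{sec:capped} and allow $q_1=\infty$. Lemma~\ref{lem:account}
and its proof are unchanged. The crossing point $s$ is finite because $m$ is eventually
positive.

\subsection{Unrestricted costs}

Paying the firm $V(q)$, as in Loeb and Magat (1979), guarantees $\alpha$. The next result
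says when more is possible.

\begin{theorem}\label{thm:unrestricted}
Let $\rho\in(\alpha,1]$. A mechanism in class $j$ guarantees $\rho$ against all convex
costs if and only if \eqref{eq:cap} has a solution $k$ on some interval $(0,q_1)$, with
$q_1\le D(0)$, such that
\[
0<k\le\bar z_jP,\qquad k(0+)=\infty,\qquad k(q_1-)=0 .
\]
In that case $M_j(k)$ guarantees $\rho$.
\end{theorem}

In particular, if the choke price $P(0)$ is finite, then no mechanism guarantees more than
$\alpha$. For such demand curves, the bounds on marginal cost are what make a better
guarantee possible.

\subsection{Constant elasticity}

\begin{theorem}\label{thm:iso}
Let $P(q)=q^{\sigma-1}$ with $\sigma\in(0,1)$. Put $\eta=1/(1-\sigma)$ and
$z^*=\sigma/(1-\alpha+\alpha\sigma)$. Then
\begin{equation}\label{eq:iso}
\frac1{\rho_r^*}=\int_0^{z^*}(1-t)^{\alpha-1}dt
+\frac{\sigma(1-z^*)^\alpha}{1-\alpha}\Big((z^*)^{-\eta}-1\Big),
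\end{equation}
and paying the firm $\min\{Z,z^*\}\,V(q)$, with $Z$ drawn for $\rho=\rho_r^*$, guarantees
$\rho_r^*$. In the deterministic class a constant share is optimal, and
\[
\rho_d^*=\max_{0<z<1}\ \frac{1-(1-\alpha)z}{\sigma z+(1-\sigma)z^{1-\eta}} .
\]
If $\alpha=0$ and $\eta\ge e$, then $\rho_r^*\ge1/(e+\ln\eta)$ and
$\rho_d^*\le\ln\eta/(\eta-1)$.
\end{theorem}

The deterministic case with constant elasticity is the one BHM solve, and we include it for
comparison. For $\alpha=0$, equation \eqref{eq:iso} is the formula in the introduction. Some
values follow.
\begin{center}
\begin{tabular}{lcccc}
\hline
Elasticity $\eta$ & 2 & 5 & 10 & 100\\
\hline
Deterministic, $\rho_d^*$ & 0.414 & 0.216 & 0.137 & 0.027\\
All mechanisms, $\rho_r^*$ & 0.456 & 0.308 & 0.251 & 0.158\\
\hline
\end{tabular}
\end{center}
An upper bound on the elasticity is enough to obtain the ratio \eqref{eq:iso}.

\begin{corollary}\label{cor:elastic}
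If $q^{1-\sigma}P(q)$ is nonincreasing, then paying $\min\{Z,z^*\}V(q)$, with $Z$ as in
Theorem~\ref{thm:iso}, guarantees the ratio in \eqref{eq:iso}.
\end{corollary}

\subsection{Several firms}

Suppose $n$ firms, each with its own unrestricted convex cost, supply the same product.
IC and IR must hold for each firm whatever the others report. The regulator's surplus is
total surplus less $(1-\alpha)$ times the sum of the rents. The benchmark is the efficient
surplus of the industry.

\begin{proposition}\label{prop:many}
For every $n$, every class $j$, and every $\rho\in(\alpha,1]$, the ratio $\rho$ can be
guaranteed with $n$ firms if and only if it can be guaranteed with one.
\end{proposition}

The regulator draws the single-firm tariff and runs a Vickrey--Clarke--Groves (VCG) auction
with that tariff in place of her true valuation. The firms then produce what a merged firm
would produce, and they earn no more in total.

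\section{Related literature}\label{sec:lit}

The closest paper is BHM. They pose the ratio problem for convex costs, introduce constant
share mechanisms for it, and treat regulation as well as procurement. Their max-min theorem
for convex costs concerns deterministic payment schedules and constant elasticity. For linear
costs they also construct a saddle point. They comment on stochastic mechanisms, so we claim
no priority for the idea of randomizing. Our contribution is the exact solution for arbitrary
demand in both classes, including optimality among all stochastic mechanisms and a least
favorable prior over convex costs. To our knowledge these results are new.

Ratio guarantees for sharing rules go back to Hurwicz and Shapiro (1978). Rogerson (2003) and
Chu and Sappington (2007) compare simple procurement menus with the Bayesian optimum for
parametric priors, and Garrett (2014) gives such menus a max-min foundation. Guo and Shmaya
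(2025) minimize regret when both demand and cost are unknown. Our regulator knows demand, and
her cap depends on it. Mishra, Patil, and Pavan (2025) combine a worst-case guarantee with a
conjectured prior when marginal cost is constant.

Several of our tools come from earlier work. For $\alpha=0$, the distribution of $Z$ is the
logarithmic price distribution of Bergemann and Schlag (2008) and Eren and Maglaras (2010),
who study the sale of a single unit. Treating ratio and regret together through the shortfall
follows Anunrojwong, Balseiro, and Besbes (2023). Pricing each unit separately is the
demand-profile method of Wilson (1993). Carroll (2017) also proves that a separable mechanism
is robustly optimal by constructing a suitable joint distribution of types. The rent comparison
in the proof of Theorem~\ref{thm:det} is adapted from Mishra and Patil (2024). The bound on VCG
rents in Proposition~\ref{prop:many} is the standard consequence of submodularity; see Ausubel
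and Milgrom (2002).

\appendix

\section{Proofs of Section~\ref{sec:capped}}\label{app:capped}

\begin{proof}[Proof of Lemma~\ref{lem:account}]
For each draw, the firm optimizes against a fixed tariff and may produce nothing. Hence the
mechanism is IC and IR. Because $\tau-m$ is nonincreasing, the firm produces the units $q<q_1$
with $\tau(q)\ge m(q)$. None of them lies beyond $s$, and $m\le\kappa$ on $(0,s)$. Thus
$\RS=\int_0^sB(m(q),q)\,dq$, where
\[
B(p,q)=\E\Big[\big(P(q)-\tau(q)+\alpha(\tau(q)-p)\big)\mathbf 1_{\{\tau(q)\ge p\}}\Big].
\]
We claim that for $a\le p\le\kappa(q)$,
\begin{equation}\label{eq:B}
B(p,q)\ge A_j(\kappa(q),q)+\rho\big(\kappa(q)-p\big),
\end{equation}
with equality if $j=r$ or $p=a$.

For $j=d$, the left side minus the right side is $(\rho-\alpha)(p-a)\ge0$. For $j=r$, put
$z=(p-a)/(P(q)-a)$. Then $\Pr(\tau(q)\ge p)=H_r(z)$, so $B(\kappa(q),q)=A_r(\kappa(q),q)$.
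Below the cap, $\tau(q)$ has density $-H_r'(z)/(P(q)-a)$. By \eqref{eq:H},
\[
\partial_pB(p,q)=(1-z)H_r'(z)-\alpha H_r(z)=-\rho .
\]
This proves the claim.

For $q>s$ we have $m(q)\ge\kappa(s)$. If $s<q_1$, this follows from
$m(q)\ge m(q')>\kappa(q')$ as $q'\downarrow s$. If $s=q_1$, it follows from $m\ge a$. Therefore
\[
\rho W(m)-\RS=\int_0^s\big[\rho(P-m)-B(m(q),q)\big]dq+\rho\int_s^\infty(P-m)^+dq\le\Phi_j(s).
\]
The cases of equality follow from those of \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
We drop the index $j$. For $q\in(0,\bar q)$, define
\[
g(p,q)=\frac{A(p,q)}{\rho\,(D(p)-q)}\qquad\text{if } a\le p\le\bar p(q).
\]
Put $g(p,q)=0$ for $p>\bar p(q)$ and $g(p,q)=g(a,q)$ for $p<a$. Since $\bar p(q)<P(q)$, we have
$D(p)-q\ge D(\bar p(q))-q>0$ in the displayed range. So $g$ is continuous and nonnegative, and it
is bounded when $q$ stays in a compact subset of $(0,\bar q)$.

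Take $q_n\uparrow\bar q$. By Peano's theorem, $k'=-g(k,q)$ has a solution $k_n$ on $(0,q_n]$ with
$k_n(q_n)=a$. It is nonincreasing, so $k_n\ge a$. Also $k_n\le\bar p$. Indeed, if
$k_n(q)>\bar p(q)$, let $q'>q$ be the first point at which $k_n=\bar p$. Then $k_n$ is constant on
$[q,q']$, so $k_n(q)=\bar p(q')<\bar p(q)$, a contradiction. By the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly to a solution $k$ on $(0,\bar q)$ with $a\le k\le\bar p$.
Since $\bar p(\bar q-)=a$, we get $k(\bar q-)=a$.

It remains to show that both inequalities are strict, which also gives $k'<0$. If $k(q)=a$, then
$k'(q)=-g(a,q)<0$, contradicting $k\ge a$. Suppose $k(q^*)=\bar p(q^*)$. Because $H$ is Lipschitz
on $[0,\bar z]$, there is a constant $K$ such that, for $q$ just to the right of $q^*$,
\[
-k'(q)\le K\big(\bar p(q)-k(q)\big)\le K\big(k(q^*)-k(q)\big).
\]
Gronwall's inequality gives $k(q)=k(q^*)>\bar p(q)$, again a contradiction.
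\end{proof}

\section{Proofs of Section~\ref{sec:optimal}}\label{app:optimal}

In the first two proofs, write $\kappa=\kappa_j$ and $M^*=M_j(\kappa)$. Let
$y:[a,\tb]\to[q_0,\bar q]$ be the inverse of $\kappa$ on $[q_0,\bar q]$. It is continuous and
strictly decreasing. We already know that $L(\rho,M^*)\le\Lambda_j(\rho)$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
\textbf{Step 1: the types and the prior.} For $\theta\in(a,\tb]$ and $q\in(0,\bar q)$, define
\[
\delta(\theta)=P(y(\theta))-\theta,\qquad
\varphi(\theta)=\exp\Big(-\int_\theta^{\tb}\frac{d\theta'}{\delta(\theta')}\Big),\qquad
G(q)=\varphi(\kappa(q))\big(P(q)-\kappa(q)\big).
\]
The function $\delta$ is positive, and it can be infinite only at $\tb$. Its reciprocal is
continuous on $(a,\tb]$. Let $m_a\equiv a$, and for $\theta>a$ let
\begin{equation}\label{eq:types}
m_\theta(q)=\begin{cases}
\max\{a,\ P(q)-G(q)/\varphi(\theta)\} & \text{if } q<y(\theta),\\
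\theta & \text{if } q\ge y(\theta).
\end{cases}
\end{equation}
Lemma~\ref{lem:family}, which follows this proof, shows that these are types and lists their
properties. Draw $\theta$ from the distribution function $F=\varphi^{1-\alpha}$ on $[a,\tb]$,
where $F(a)=F(a+)$ may be positive. On $(a,\tb)$ we have $F'=(1-\alpha)F/\delta$.

Since $m_\theta\le\theta$, type $m_\theta$ crosses the cap at $y(\theta)$. It equals
$\kappa(y(\theta))$ afterwards. By Lemma~\ref{lem:account}, the shortfall of $M^*$ at every
$m_\theta$ is exactly $\Lambda_r(\rho)$.

\medskip\noindent\textbf{Step 2: a differential inequality.} Let $M$ be IC and IR. Write
$x_\theta=x(\cdot|m_\theta)$ and $U(\theta)=u(m_\theta)$, and use stars for $M^*$. Put
\[
\Delta=U-U^*,\qquad \Gamma(\theta)=\RS(m_\theta,M)-\RS(m_\theta,M^*).
\]
Because $m_\theta$ is nondecreasing in $\theta$, IC implies that $U$ is nonincreasing. By
Lemma~\ref{lem:family}, the function $U^*(\theta)=\E\int_0^{\bar q}(\tau-m_\theta)^+dq$ is locally
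Lipschitz on $(a,\tb]$ and continuous at $a$, and $U^*(\tb)=0$.

By IC, the function $\theta'\mapsto U(\theta')+\int m_{\theta'}x_\theta\,dq$ is minimized at
$\theta'=\theta$. The integral is differentiable at $\theta\in(a,\tb)$, by Lemma~\ref{lem:family}
and dominated convergence, since $\int(P+1)x_\theta\,dq<\infty$. Hence
\[
U'(\theta)=-\int_0^\infty\partial_\theta m_\theta(q)\,x_\theta(q)\,dq
\qquad\text{for almost every }\theta,
\]
and the same holds for $M^*$. Define virtual surplus by
$\psi_\theta=P-m_\theta-\delta(\theta)\,\partial_\theta m_\theta$. By Lemma~\ref{lem:family}(iii),
$x^*_\theta=1$ where $\psi_\theta>0$ and $x^*_\theta=0$ where $\psi_\theta<0$. So \eqref{eq:RS}
gives, for almost every $\theta$,
\begin{equation}\label{eq:Gamma}
\Gamma=\int_0^\infty\psi_\theta\,(x_\theta-x^*_\theta)\,dq-\delta\Delta'-(1-\alpha)\Delta
\ \le\ -\delta\Delta'-(1-\alpha)\Delta .
\end{equation}
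Type $m_a$ produces the efficient output $\bar q$ for sure under $M^*$. Therefore
\begin{equation}\label{eq:bottom}
\Gamma(a)\le-(1-\alpha)\Delta(a).
\end{equation}

\medskip\noindent\textbf{Step 3: integration.} Let $\gamma$ be any $F$-integrable function with
$\gamma\le\Gamma$. Multiplying \eqref{eq:Gamma} by $F'$ gives
$\gamma F'\le-(1-\alpha)(F\Delta)'$ almost everywhere. Fix $\theta>a$. On $[\theta,\tb]$, the
function $F$ is positive and continuously differentiable, $U^*$ is Lipschitz, and $U$ is
nonincreasing. So $F\Delta$ has bounded variation, and the singular part of its distributional
derivative is nonpositive. Since $F(\tb)=1$ and $\Delta(\tb)=U(\tb)\ge0$,
\[
\int_\theta^{\tb}\gamma\,dF\le(1-\alpha)\big[F(\theta)\Delta(\theta)-\Delta(\tb)\big]
\le(1-\alpha)F(\theta)\big[U(a)-U^*(\theta)\big].
\]
As $\theta\downarrow a$, the right side tends to $(1-\alpha)F(a)\Delta(a)$. Adding the mass at
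$a$ and using \eqref{eq:bottom}, we obtain $\int_{[a,\tb]}\gamma\,dF\le0$.

If $L(\rho,M)=\Lambda_r(\rho)-\varepsilon$ with $\varepsilon>0$, then Step 1 gives
$\Gamma\ge\varepsilon$, and $\gamma\equiv\varepsilon$ yields a contradiction. Hence
$L_r(\rho)=\Lambda_r(\rho)$. Finally, $\Gamma$ is bounded above. Whenever its expectation is
defined, that expectation is either $-\infty$ or, taking $\gamma=\Gamma$, at most zero. So $M^*$
is optimal against the prior.
\end{proof}

\begin{lemma}\label{lem:family}
The functions in \eqref{eq:types} have the following properties.
\begin{enumerate}
\item[(i)] Each $m_\theta$ is nondecreasing, $a\le m_\theta\le\theta$, and $m_{\tb}\equiv\tb$.
\item[(ii)] The map $\theta\mapsto m_\theta(q)$ is nondecreasing. On each compact subinterval of
$(a,\tb]$, it is Lipschitz with constant $K(P(q)+1)$, where $K$ does not depend on $q$.
\item[(iii)] Fix $\theta\in(a,\tb)$. For all but at most two values of $q$, the derivative
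$\partial_\theta m_\theta(q)$ exists and the following holds. If $\psi_\theta(q)>0$, then
$q<y(\theta)$ and $m_\theta(q)=a$. If $\psi_\theta(q)<0$, then $q>y(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in(0,\bar q)$ and $\theta\in(a,\tb)$,
\[
\frac{d}{d\theta}\Big[\varphi(\theta)\big(P(q)-\theta\big)\Big]
=\frac{\varphi(\theta)}{\delta(\theta)}\big[P(q)-P(y(\theta))\big].
\]
This is positive for $\theta<\kappa(q)$ and negative for $\theta>\kappa(q)$. Hence
\begin{equation}\label{eq:G}
G(q)=\max_{a<\theta\le\tb}\varphi(\theta)\big(P(q)-\theta\big),
\end{equation}
which gives $m_\theta\le\theta$. Now let $q<q'<y(\theta)$, so that $\kappa(q')\ge\theta$. By
\eqref{eq:G},
\[
G(q)-G(q')\ge\varphi(\kappa(q'))\big(P(q)-P(q')\big)\ge\varphi(\theta)\big(P(q)-P(q')\big).
\]
The second inequality is strict if $\theta<\tb$. Thus $P-G/\varphi(\theta)$ is nondecreasing on
$(0,y(\theta))$, and strictly increasing there if $\theta<\tb$. It follows that $m_\theta$ is
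nondecreasing. For $q<q_0$ we have $G(q)=P(q)-\tb$, so $m_{\tb}\equiv\tb$. This proves (i).

For $q\ge\bar q$, we have $m_\theta(q)=\theta$. For $q<\bar q$, the value $m_\theta(q)$ equals
$\max\{a,P(q)-G(q)/\varphi(\theta)\}$ when $\theta\le\kappa(q)$, and it equals $\theta$ when
$\theta\ge\kappa(q)$. The two expressions agree at $\theta=\kappa(q)$. Using
$\varphi'=\varphi/\delta$, we obtain three cases:
\[
\begin{array}{lll}
q<y(\theta),\ P-G/\varphi(\theta)<a: & \partial_\theta m_\theta=0, & \psi_\theta=P-a>0;\\[3pt]
q<y(\theta),\ P-G/\varphi(\theta)>a: & \partial_\theta m_\theta=(P-m_\theta)/\delta(\theta), & \psi_\theta=0;\\[3pt]
q>y(\theta): & \partial_\theta m_\theta=1, & \psi_\theta=P-P(y(\theta))\le0.
\end{array}
\]
The derivatives are nonnegative, and $1/\delta$ is bounded on compact subintervals, so (ii) holds.
For fixed $\theta\in(a,\tb)$, the cases omit only $q=y(\theta)$ and, by the strict monotonicity
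above, at most one other point. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose a deterministic IC and IR mechanism $M$ has $L(\rho,M)\le\Lambda_d(\rho)-\varepsilon$ with
$\varepsilon>0$. For $\theta\in[a,\tb]$, let $U(\theta)$ and $Q(\theta)$ be the rent and output of
the linear type $m\equiv\theta$. By IC, $Q$ is nonincreasing, $U$ is Lipschitz, and $U'=-Q$ wherever
$U$ is differentiable in $(a,\tb)$. Under $M^*$, this type produces $y(\theta)$ and earns
$U^*(\theta)=\int_\theta^{\tb}y$. Put $\Delta=U-U^*$.

Fix $\theta\in(a,\tb)$ at which $U$ is differentiable, and write $Q=Q(\theta)$. Let $m$ equal $a$ on
$(0,Q]$ and $\theta$ afterwards, and let $(q,t)$ be its output and payment. Type $m$ can mimic the
linear type $\theta$, and conversely. So
\[
U(\theta)+(\theta-a)Q\ \le\ u(m)=t-\theta q+(\theta-a)\min\{q,Q\}\ \le\ U(\theta)+(\theta-a)Q .
\]
Both inequalities are therefore equalities, and $t-\theta q=U(\theta)$. Since
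$U(\theta')\ge t-\theta'q$ for all $\theta'$, differentiability gives $q=-U'(\theta)=Q$.

Suppose $Q\le y(\theta)$. Then $Q\le D(\theta)$, so $W(m)=S(\theta)+(\theta-a)Q$. By \eqref{eq:RS},
the shortfall of $M$ at $m$ is
\begin{equation}\label{eq:kink}
\rho S(\theta)-\int_0^{Q}A_d(\theta,v)\,dv+(1-\alpha)U(\theta).
\end{equation}
The same computation applies to $M^*$. By Lemma~\ref{lem:account}, expression \eqref{eq:kink} with
$y(\theta)$ and $U^*$ in place of $Q$ and $U$ equals $\Lambda_d(\rho)$. Moreover,
$A_d(\theta,v)>0$ for $v\le y(\theta)$, because $\theta<\bar p_d(y(\theta))\le\bar p_d(v)$. So
\eqref{eq:kink} is at least $\Lambda_d(\rho)+(1-\alpha)\Delta(\theta)$. We conclude that
$Q(\theta)\le y(\theta)$ implies $\Delta(\theta)\le-\varepsilon/(1-\alpha)$.

Thus $\Delta'=y-Q<0$ almost everywhere on the set where $\Delta>-\varepsilon/(1-\alpha)$. By IR,
$\Delta(\tb)\ge0$. On the largest interval that ends at $\tb$ and lies in this set, $\Delta$ is
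decreasing and hence nonnegative. By continuity, that interval is all of $[a,\tb]$. In particular,
$\Delta(a)\ge0$.

Under $M^*$, the type $m\equiv a$ produces efficiently and has shortfall $\Lambda_d(\rho)$. Under $M$
it earns at least as much rent. Its shortfall under $M$ is therefore at least $\Lambda_d(\rho)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The statement on regret is the case $\rho=1$ of the theorems. Since $S(b)\le W\le S(a)$, for
$\rho<\rho'$ we have
\[
(\rho'-\rho)S(b)\le L_j(\rho')-L_j(\rho)\le(\rho'-\rho)S(a).
\]
So $L_j$ is continuous and strictly increasing. Paying $V(q)-S(b)$ for output $q\le\bar q$ is IC and
IR, and it gives $\RS=\alpha W+(1-\alpha)S(b)$. Hence $L_j(\alpha)<0$.

If $L_j(1)\le0$, then the mechanism that attains it serves every type efficiently and leaves no rent.
But then the type $m\equiv a$ gains $(b-a)D(b)>0$ by mimicking $m\equiv b$. So $L_j(1)>0$, and $L_j$
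has a unique zero in $(\alpha,1)$. This zero is guaranteed by $M_j(\kappa_j)$, and no larger ratio is
guaranteed. Finally, $S(\tb)>0$, so \eqref{eq:Lambda} can vanish only if $q_0>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Let $\rho=\rho_d^*$ and $\kappa=\kappa_d$. Since $\bar p_d<\bar p_r$, the function $\kappa$ is also an
$r$-cap. Every type crosses it at some $s\ge q_0>0$, where $\Phi_d(s)=0$. Because $A_r>A_d$ at prices
above $a$,
\[
\Phi_r(s)=-\int_0^s(A_r-A_d)(\kappa(q),q)\,dq\le-\int_0^{q_0}(A_r-A_d)(b,q)\,dq<0 .
\]
By Lemma~\ref{lem:account}, $L_r(\rho_d^*)<0$. So the zero of $L_r$ exceeds $\rho_d^*$.
\end{proof}

\section{Proofs of Section~\ref{sec:implications}}\label{app:implications}

\begin{proof}[Proof of Theorem~\ref{thm:unrestricted}]
Suppose $k$ exists. It is a $j$-cap, and $\Phi_j$ is constant on $(0,q_1)$ by \eqref{eq:dPhi}. As
$s\downarrow0$, the first integral in \eqref{eq:Phi} tends to zero, and the second lies between zero
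and $S(k(s))$, which also tends to zero. So $\Phi_j=0$ on $(0,q_1)$. If $q_1<\infty$, monotone
convergence gives $\Phi_j(q_1)=0$ as well. Every type has a finite crossing point, which is positive
because $k(0+)=\infty$. By Lemma~\ref{lem:account}, $M_j(k)$ guarantees $\rho$.

Conversely, suppose a mechanism in class $j$ guarantees $\rho$. Restricting it to types with values
in $[a,b]$ shows that
\begin{equation}\label{eq:all}
L_j(\rho)\le0\ \text{ in the model of Section~\ref{sec:model}, for all } 0<a<b<P(0).
\end{equation}
The rest of the proof uses only \eqref{eq:all}. Let $k^a$ be the solution from Lemma~\ref{lem:exist}
with lower bound $a$. By Theorems~\ref{thm:random} and~\ref{thm:det}, the expression in
\eqref{eq:Lambda} is nonpositive. So $q_0>0$ and $\tb=b$. Since $A_j\le P$, we also get
$\rho S(b)\le V(q_0)$. Therefore, whenever $0<a<b<P(0)$,
\begin{equation}\label{eq:uniform}
k^a(q)\ge b\qquad\text{for all } q \text{ with } V(q)\le\rho S(b).
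\end{equation}

On any compact subset of $(0,D(0))$, the functions $k^a$ are defined for small $a$, and
$k^a\le a+\bar z_jP$. Because $\bar z_j<1$, the term $D(k^a(q))-q$ is bounded away from zero there,
uniformly in small $a$. By \eqref{eq:cap}, the derivatives of $k^a$ are uniformly bounded. Along a
sequence $a\downarrow0$, the functions $k^a$ thus converge locally uniformly to a continuous
nonincreasing function $k$ with $0\le k\le\bar z_jP$.

By \eqref{eq:uniform}, $k(0+)\ge b$ for every $b<P(0)$. Together with $k\le\bar z_jP$, this forces
$P(0)=\infty$ and $k(0+)=\infty$. Let $q_1=\sup\{q<D(0):k(q)>0\}$. On $(0,q_1)$, passing to the limit
in the integral form of \eqref{eq:cap} shows that $k$ solves the equation with $a=0$. Finally,
$k(q_1-)=0$. This follows from continuity if $q_1<D(0)$, and from $k\le\bar z_jP$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
For $z\in(0,1)$, define
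\[
J(z)=\frac{(1-\sigma)z\,(z^{-\eta}-1)}{1-z}=\frac1{1-z}\int_z^1\Big(\frac tz\Big)^{\eta-1}dt,
\qquad
R_j(z)=\frac{1+\alpha\ell_j(z)}{J(z)+\ell_j(z)} .
\]
Then $J\ge1$, $J(1-)=1$, and $J(z)\ge(1-\sigma)z^{1-\eta}$. So $R_j\le1$, $R_j(0+)=0$, and
$R_j(1-)=\alpha$. Also $R_j>\alpha$ near $z=1$, where $\alpha J<1$. Hence $R_j$ has a maximum, which
lies in $(\alpha,1]$. We show that this maximum is $\rho_j^*$. By \eqref{eq:H},
\begin{equation}\label{eq:JR}
\rho J(z)-H_j(z)=\big(J(z)+\ell_j(z)\big)\big(\rho-R_j(z)\big).
\end{equation}
Write $k(q)=z(q)P(q)$ and $h=H_j/(\rho J)$. Since $D(k)=qz^{-\eta}$, the cap equation is equivalent to
either of
\begin{equation}\label{eq:log}
\frac{d\ln k}{d\ln q}=-(1-\sigma)h(z),\qquad
\frac{d\ln z}{d\ln q}=(1-\sigma)\big(1-h(z)\big).
\end{equation}

Let $\rho=\max R_j$, and let $z$ be a maximizer. By \eqref{eq:JR}, $h(z)=1$. So $z<\bar z_j$, and
$k=zP$ satisfies the conditions of Theorem~\ref{thm:unrestricted} with $q_1=\infty$. Thus $\rho$ is
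guaranteed. The mechanism pays $\min\{Z,z\}V(q)$ if $j=r$ and $zV(q)$ if $j=d$.

Now let $\max R_j<\rho\le1$. By \eqref{eq:JR}, $h<1$ on $(0,\bar z_j]$. Also
$0\le h(z)\le\eta z^{\eta-1}/\rho$ there, so $\sup h<1$. Take any solution with $0<k\le\bar z_jP$ near
zero. The second equation in \eqref{eq:log} gives $z(q)\le Kq^c$ near zero, for some $K,c>0$. Then
$h(z(q))$ is integrable with respect to $\ln q$ near $q=0$, and the first equation gives
$k(0+)<\infty$. By Theorem~\ref{thm:unrestricted}, $\rho$ cannot be guaranteed.

Substituting $\ell_d$ into $R_d$ gives the formula for $\rho_d^*$. For $j=r$, we have
$1+\alpha\ell_r(z)=(1-z)^{-\alpha}$, so
\[
\frac1{R_r(z)}=\int_0^z(1-t)^{\alpha-1}dt+(1-z)^\alpha J(z).
\]
Using $(1-z)J'=J-\sigma z^{-\eta}-(1-\sigma)$, the derivative of this expression is
\[
(1-z)^{\alpha-1}\big(z^{-\eta}-1\big)\Big[(1-\alpha)(1-\sigma)\frac z{1-z}-\sigma\Big].
\]
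It changes sign once, from negative to positive, at $z^*$. There
$J(z^*)=\sigma((z^*)^{-\eta}-1)/(1-\alpha)$, which gives \eqref{eq:iso}.

Finally, let $\alpha=0$ and $\eta\ge e$. Then $1/\rho_r^*=\ln\eta+\sigma^{1-\eta}-\sigma\le\ln\eta+e$.
For the deterministic bound, write $z=e^{-t/(\eta-1)}$. In $R_d(z)=(1-z)/((1-z)J(z)+z)$, the numerator
is at most $t/(\eta-1)$ and the denominator is at least $\max\{1,e^t/\eta\}$. Since $te^{-t}$ decreases
for $t\ge1$, the quotient is at most $\ln\eta/(\eta-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elastic}]
Let $\rho$ be the ratio in \eqref{eq:iso}, and use the cap $z^*P$ on $(0,D(0))$. Since $P(0)=\infty$,
every crossing point $s$ is positive, and
\[
\Phi_r(s)=(1-z^*)\big(\rho-H_r(z^*)\big)V(s)+\rho\int_s^\infty\big(P(q)-z^*P(s)\big)^+dq .
\]
The coefficient of $V(s)$ is nonpositive, because $H_r(z^*)=\rho J(z^*)\ge\rho$. If $P(s)=0$, we are
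done. Otherwise, let $\tilde P(q)=P(s)(q/s)^{\sigma-1}$. By assumption, $P\ge\tilde P$ on $(0,s)$ and
$P\le\tilde P$ on $(s,\infty)$. So $\Phi_r(s)$ is at most its value for $\tilde P$. That value is zero
by the two preceding proofs, since $\Phi_r$ scales linearly with $P$. Lemma~\ref{lem:account} completes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Suppose $\rho$ can be guaranteed with one firm. Draw the marginal price $\tau$ as in
Theorem~\ref{thm:unrestricted}, and let $T(q)=\int_0^q\tau$. For a set $I$ of firms, let $\Pi(I)$ be the
maximum of $T$ of their total output less their reported costs, with total output at most $q_1$. Let $N$
be the set of all firms. Choose outputs that attain $\Pi(N)$, with the largest total. Pay firm $i$ its
reported cost plus $\Pi(N)-\Pi(N\setminus\{i\})$. This is a VCG mechanism, so it is IC and IR for each draw.

The least cost of producing a given total is convex, and it defines a single-firm type. That type would
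choose the same total output and earn rent $\Pi(N)$. By \eqref{eq:RS}, it suffices to show that the firms'
rents sum to at most $\Pi(N)$. Let $X(p)$ be the length of $\{q<q_1:\tau(q)\ge p\}$, and let $Y_i(p)$ be the
length of $\{q:m_i(q)\le p\}$. Measuring the area between the curves along the price axis gives
\[
\Pi(I)=\int_0^\infty\min\Big\{X(p),\sum_{i\in I}Y_i(p)\Big\}\,dp .
\]
This function of $I$ is submodular and vanishes at the empty set. Hence
\[
\sum_{i=1}^n\big[\Pi(N)-\Pi(N\setminus\{i\})\big]
\le\sum_{i=1}^n\big[\Pi(\{1,\dots,i\})-\Pi(\{1,\dots,i-1\})\big]=\Pi(N).
\]

Conversely, suppose an $n$-firm mechanism guarantees $\rho$. Fix the marginal cost of firms $2,\dots,n$ at
a constant $c>0$. The output and payment of firm 1 define an IC and IR single-firm mechanism $M$ in the same
class. Since $V$ is subadditive and rents are nonnegative, the other firms add at most
$\max_q[V(q)-cq]=S(c)$ to the regulator's surplus. The efficient surplus of the industry is at least that of
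firm 1. So $L(\rho,M)\le S(c)$. Letting $c\to\infty$ gives \eqref{eq:all}. The proof of
Theorem~\ref{thm:unrestricted} then shows that $\rho$ can be guaranteed with one firm.
\end{proof}

\end{document}
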